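\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}

\title[Almost representations and four-dimensional geometry]{Almost representations of the trivial group and four-dimensional geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Lishak and Nabutovsky that
1) on every closed smooth $4$-manifold the Riemannian structures of volume $1$ and injectivity radius greater than $\epsilon$ form a disconnected space, once $\epsilon$ is small;
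2) $\mathbb{R}^5$ contains infinitely many ``thick'' knots of codimension one;
3) no fixed tower of exponentials bounds the bistellar distance between triangulations of a closed $4$-manifold.
A computation with $3\times 3$ matrices replaces the analysis of van Kampen diagrams on which the earlier proofs rest.
\end{abstract}

\section{Main results.}

{\bf 1.1.} Our purpose is to give a simpler, self-contained proof of the results of Lishak and Nabutovsky [LN]. All manifolds are connected, $d_{GH}$ is the Gromov--Hausdorff distance, and $\exp_m$ is the $m$-th iterate of $\exp$.

\begin{Thm}
Let $M$ be a closed smooth $4$-manifold, and let $I_\epsilon(M)$ be the space of isometry classes of Riemannian metrics on $M$ with $\vol=1$ and $\inj>\epsilon$. For all sufficiently small $\epsilon>0$ this space splits into two non-empty sets $A_1$, $A_2$ such that $d_{GH}(\mu_1,\mu_2)>\epsilon/10$ whenever $\mu_1\in A_1$, $\mu_2\in A_2$. In particular, it is disconnected.

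Moreover, for each $m$ and all sufficiently small $\epsilon$ there are $\mu,\nu\in I_\epsilon(M)$ such that every sequence $\mu=\mu_1,\dots,\mu_N=\nu$ of metrics of volume one on $M$ with $d_{GH}(\mu_i,\mu_{i+1})\le \inj(\mu_i)/10$ satisfies $\min_i\inj(\mu_i)\le 1/\exp_m(1/\epsilon)$.
\end{Thm}

\noindent{\bf Remark.} In [LN] the second assertion is printed with $\epsilon/10$ in place of $\inj(\mu_i)/10$. We regard this as a misprint and do not claim that version. The argument of [LN], like ours, compares two metrics only when their distance is small relative to the injectivity radius. Without this restriction the assertion fails for the metrics used in either paper, and for any $\mu,\nu$ whose curvature is bounded by a fixed tower of exponentials of $1/\epsilon$. To see why, join $\mu$ (smoothed, if necessary) by a thin neck to a tiny round sphere. Gradually scale $\mu$ down by the factor $\epsilon^5$, letting the sphere take over the volume. Since $\diam\mu=O(\epsilon^{-3})$, the result is $O(\epsilon^2)$-close to a round sphere. Do the same to $\nu$, and pass between the two results in one jump. The injectivity radius stays above the reciprocal of a fixed tower throughout.

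\smallskip
In dimensions greater than four a stronger theorem was deduced by Nabutovsky [N2] from the unrecognizability of manifolds. Whether $S^4$ is recognizable is still open (see [KLR]). So [LN] uses balanced presentations of the trivial group in which a generator has enormous area. The area bound is the hard step. It was proved by Lishak [L], through a quantitative small cancellation theory over HNN-extensions, and by Bridson [B], through a study of area in non-injective push-outs.

We keep the geometric plan of [LN] and [N2] but use none of their lemmas, and we make three changes. First, the area bound is read off from unitary matrices that almost satisfy the relations (Proposition 2.1). Second, our presentations are periodic, so the corresponding manifolds have bounded geometry with no estimates required. Third, a dimension count handles all fundamental groups at once. The non-simply connected case, only outlined in [LN], needs such an argument, because the word problem in $\pi_1(M)$ may itself be arbitrarily hard.

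The other results of [LN] follow quickly. Let $Al_1(M)$ be the space of Alexandrov structures on $M$ with curvature between $-1$ and $1$, with the metric $d_{GH}$.

\begin{Thm}
If a closed smooth $4$-manifold $M$ has non-zero Euler characteristic or non-zero simplicial volume, then the diameter has local minima on $Al_1(M)$ with arbitrarily large values.
\end{Thm}

{\bf 1.2.} Let $E_4$ be the space of $C^{1,1}$-embedded $4$-spheres in $\mathbb{R}^5$ with the $C^1$ topology, and let $Knot_{4,1}$ be its quotient by similarities. Following [N1], put $\kappa(\Sigma)=\vol(\Sigma)^{1/4}/r(\Sigma)$, where $r(\Sigma)$ is the normal injectivity radius. An {\it $x$-knot type} is a path component of $\{\kappa\le x\}$.

\begin{Thm}
For each $m$ there are local minima $k_1,k_2,\dots$ of $\kappa$ on $E_4$ (and on $Knot_{4,1}$) whose values $x_i$ increase to infinity and whose $x_i$-knot types are pairwise disjoint. Every isotopy from $k_i$ to a round sphere contains a hypersurface with $\kappa>\exp_m(x_i)$.
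\end{Thm}

{\bf 1.3.} A {\it bistellar transformation} of a triangulated $4$-manifold replaces a ball $B$, isomorphic to a union of facets of $\partial\Delta^5$, by the union $B'$ of the remaining facets. Let $d_{Bist}(T,T')$ be the least number of such transformations leading from $T$ to $T'$. For higher dimensions the next theorem goes back to [N3].

\begin{Thm}
For each closed PL $4$-manifold $M$, each $m$ and all sufficiently large $N$ there are triangulations $T,T'$ of $M$ with at most $N$ simplices and $d_{Bist}(T,T')>\exp_m(N)$.
\end{Thm}

\section{Proofs.}

The letter $C$ stands for various positive constants that depend only on $M$, and $n$ is a large integer. We write $[a,b]=aba^{-1}b^{-1}$ and $\omega=e^{2\pi i/3}$.

\medskip
{\bf 2.1. Balanced finite presentations of the trivial group.}
Put $q_0=3$ and $q_{i+1}=2^{q_i}-1$. These numbers are odd, and $q_n$ outgrows every $\exp_m(n)$. Consider generators $x,y_0,\dots,y_n,v_0,\dots,v_n$ and relations
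\begin{equation}\label{rel}
\begin{gathered}
y_iy_{i+1}y_i^{-1}=y_{i+1}^2,\qquad v_{i+1}=[v_i,y_{i+1}]\qquad(0\le i<n),\\
v_0=y_0^3,\qquad y_n^2xy_n^{-2}=x^2.
\end{gathered}
\end{equation}
By induction they imply $v_i=y_i^{q_i}$. Hence $v_ny_n$ is a positive even power of $y_n$, and it conjugates $x$ to a power of $x$. So \eqref{rel} implies the triviality of the word
$$w=[\,x,\ (v_ny_n)\,x\,(v_ny_n)^{-1}\,].$$
Let $P_n$ consist of \eqref{rel}, a second copy of \eqref{rel} in primed letters, and the relations
$$y_0=w',\qquad y_0'=w.$$

By a {\it rewriting} we mean the replacement of a relator by a word that equals it, or its inverse, modulo the other relators. Rewritings turn the last two relators into $y_0$ and $y_0'$. Then they turn the relators of \eqref{rel} successively into $y_1,\dots,y_n$, $v_0,\dots,v_n$, $x$, and likewise for the primed copy. Thus $P_n$ is a balanced presentation of the trivial group. Nevertheless it almost has a non-trivial representation.

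\begin{Pro}
One can assign unitary matrices $\rho(a)$ of some size $d$ to the generators $a$ of $P_n$ so that $\|\rho(R)-1\|\le4\pi/q_n$ in the operator norm for every relator $R$, and $\omega$ is an eigenvalue of $\rho(y_0)$ of multiplicity $d/3$.
\end{Pro}

The idea is to give $y_n$ the odd order $q_n$, so that its ``even power'' $v_ny_n$ is $y_n$ itself.

\smallskip
{\bf Proof.} Index a basis $e_t$ of $\mathbb{C}^3$ by residues mod $3$. Let $Ae_t=\omega^te_t$, and let $F=3^{-1/2}(\omega^{st})$ be the Fourier matrix. Then $F^{\pm2}$ sends $e_t$ to $e_{-t}$, and $F^{\pm1}AF^{\mp1}$ sends $e_t$ to $e_{t\mp1}$. Therefore the pairs $(A_j,F_j)=(1,1)$, $(A,F^{-1})$, $(A,F)$, for $j=0,1,2$ respectively, satisfy
$$F_j^2A_jF_j^{-2}=A_j^2,\qquad [A_j,\,F_jA_jF_j^{-1}]=\omega^j.$$
Rounding the eigenvalues of $F_j$ gives a unitary $U_j$ with $U_j^{q_n}=1$ and $\|U_j-F_j\|\le\pi/q_n$.

Call a unitary matrix {\it $q$-regular} if its eigenvalues are the $q$-th roots of unity, all with the same multiplicity. Any two $q$-regular matrices of the same size are unitarily conjugate. Take a $q_n$-regular matrix $S$ of size $d_0=q_0q_1\cdots q_n$, and put
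$$\rho_j(x)=1\otimes A_j,\qquad \rho_j(y_n)=S\otimes U_j,\qquad \rho_j(v_i)=1\ \text{ for all } i.$$
In each of the words $y_n^2xy_n^{-2}$ and $w$ the factor $S$ cancels and $U_j^{\pm1}$ occurs four times. So the last relation of \eqref{rel} and the equality $\rho_j(w)=\omega^j$ hold up to $4\pi/q_n$.

The matrix $\rho_j(y_n)$ is $q_n$-regular. Suppose that a $q_{i+1}$-regular $\rho_j(y_{i+1})$ has been chosen. As $2^{q_i}\equiv1 \pmod{q_{i+1}}$, there is a semidirect product of cyclic groups $\langle a\rangle$ and $\langle b\rangle$, of orders $q_{i+1}$ and $q_i$, with $bab^{-1}=a^2$. Its order divides $3d_0$. In the $3d_0$-dimensional multiple of its regular representation, $a$ is $q_{i+1}$-regular and $b$ is $q_i$-regular. Conjugate this representation so that $a=\rho_j(y_{i+1})$, and put $\rho_j(y_i)=b$. We end with a $3$-regular $\rho_j(y_0)$, and all other relations of \eqref{rel} hold exactly.

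On the unprimed letters let $\rho=\rho_0\oplus\rho_1\oplus\rho_2$, so that $d=9d_0$. Let $J$ act as $\omega^j$ on the $j$-th summand; then $\|\rho(w)-J\|\le4\pi/q_n$. The matrices $J$ and $\rho(y_0)$ commute, and their nine joint eigenspaces all have dimension $d_0$. Hence conjugation by some unitary involution $\sigma$ interchanges $J$ and $\rho(y_0)$. Put $\rho(a')=\sigma\rho(a)\sigma$. Then $\rho(y_0')=J$ is within $4\pi/q_n$ of $\rho(w)$, and $\rho(y_0)$ is within $4\pi/q_n$ of $\rho(w')$. \qed

\smallskip
In particular, writing $y_0$ as a product of conjugates of relators and their inverses takes at least $\sqrt3\,q_n/4\pi$ factors. This is the substitute for [L] and [B].

Several ingredients are old. Chains of relations $bab^{-1}=a^2$, and their effect on the orders of elements, come from Higman [H]; Gersten [Ge] used them to produce large areas. Bridson [B] links two copies of a group, and linking them directly, as we do, was suggested without proof in [LN2]. Almost representations with respect to an invariant norm are a standard tool, see for example [V], [T].

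\smallskip
{\it The hypersurfaces.} Give $y_i,v_i,y'_{n-i},v'_{n-i}$ the {\it level} $i$, give $x'$ the level $0$, and give $x$ the level $n$. Every relator involves one level or two adjacent levels. Up to a shift of levels, the relators follow ten patterns, which do not depend on $n$.

Place a small ball at each integer point of the first axis of $\mathbb{R}^5$, and join consecutive balls by $1$-handles. Attach to each ball six more $1$-handles, labelled $x,y,v,x',y',v'$. For each pattern and each position, attach a $2$-handle along a curve that spells the pattern and uses only the balls and handles needed for this. Corners are filled in smoothly as each handle is attached. All this can be done periodically inside $\mathbb{R}^5$. Indeed, in $\mathbb{R}^5/\mathbb{Z}$ we have ten contractible curves on the boundary of a neighborhood of a graph. By general position they can be made disjoint and embedded, and they bound disjoint embedded discs outside this neighborhood.

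Let $W_n$ be the union of the balls $0,\dots,n$, the handles joining them, and the handles of the generators and relators of $P_n$. Put $\Sigma_n=\partial W_n$.

The argument of Andrews and Curtis [AC] shows that $\Sigma_n$ is diffeomorphic to $S^4$. Remove one $2$-handle from $W_n$. The boundary of what remains is a $4$-manifold whose fundamental group is presented by the other relators. In a $4$-manifold homotopic embedded circles are isotopic. So every rewriting is realized by an isotopy of an attaching circle. After the rewritings listed above, the $2$-handles run once over the respective $1$-handles and cancel them, whatever the framings are [M, Theorem 5.4]. Thus $W_n$ is a ball.

Let $\pi_1(M)$ be generated by $k$ elements, and put $l=3k+1$. Remove from $\Sigma_n$ a fixed small disc that lies on the ball $0$, away from all handles. Glue $l$ copies of the result to $M$ with $l$ discs removed, and extend their induced metrics over the rest of $M$ independently of $n$. This gives a Riemannian manifold $M_n$ diffeomorphic to $M$. For $M=S^4$ we take $k=0$ and $M_n=\Sigma_n$.

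The hypersurface $\Sigma_n$ consists of two ends, which up to translation do not depend on $n$, and a middle part cut from a fixed periodic hypersurface. So only finitely many local pictures occur, and
\begin{equation}\label{geom}
|K_{M_n}|\le C,\qquad \inj(M_n),\ r(\Sigma_n)\ge 1/C,\qquad \vol(M_n),\ \diam(M_n)\le Cn.
\end{equation}

{\bf 2.2. The filling length.}
We use a discrete version of the filling length of [Gr] and [N2], modified to allow for $k$ generators. A {\it path} of length $|\alpha|=s$ in a connected simplicial complex $T$ is a sequence $\alpha$ of $s+1$ vertices in which consecutive terms are equal or adjacent. A {\it move} repeats a term, or inserts between two consecutive terms a vertex lying in a simplex with both, or undoes one of these operations. Write $\alpha\sim_L\beta$ if moves lead from $\alpha$ to $\beta$ through paths of length at most $L$.

Let $\Fl(T,p)$ be the least integer $L\ge1$ for which there are loops $b_1,\dots,b_k$ at the vertex $p$ with the following property: every loop $\gamma$ at $p$ satisfies $\gamma\sim_{L|\gamma|}\beta$ for some concatenation $\beta$, possibly empty, of the $b_j$ and their reverses. Put $\Fl(T)=\sup_p\Fl(T,p)$.

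For a closed Riemannian manifold $X$, let $X[r]$ be the Rips complex, whose simplices are the finite subsets of $X$ of diameter at most $r$. (Moves in it are the discrete homotopies of [BP].) Put $\Fl_r(X)=\Fl(X[r])$. We need three elementary facts.

\smallskip
(a) {\it If paths $(u_i)$, $(u_i')$ of length $s$ have the same ends, and $u_i,u_{i+1},u'_i,u'_{i+1}$ lie in a simplex for each $i$, then $(u_i)\sim_{s+1}(u'_i)$.} Insert $u'_i$ and delete $u_i$, for $i=1,2,\dots$ in turn.

(b) {\it If a path of length $D$ joins $p'$ to $p$, then $\Fl(T,p')\le(2D+1)^2\Fl(T,p)$.} Conjugate $\gamma$ and the $b_j$ by this path. Each of the two conjugations multiplies lengths by at most $2D+1$.

(c) {\it $\Fl(T)$ is finite for each triangulation $T$ of $M$, and $\Fl_r(X)$ is finite for each metric $X$ on $M$.} By (b) we may fix $p$. Let the $b_j$ generate $\pi_1(T)$. Inserting trips to $p$ and back turns $\gamma$ into a concatenation of $|\gamma|$ loops from a finite list, and these can be converted into products of the $b_j^{\pm1}$ one at a time. In $X[r]$, first insert midpoints and use (a) to move the vertices of $\gamma$ into a finite $r/4$-net containing $p$. Then argue in the same way. Here $k$ loops suffice because inscribing fine polygons in continuous loops maps $\pi_1(X)$ onto $\pi_1(X[r])$.

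\begin{Pro}
There is $r_0>0$, independent of $n$ and at most $\inj(M_n)/10$, such that $\Fl_{r_0}(M_n)\ge q_{n-1}/(C\log n)$. The same lower bound holds for $\Fl(T_n)$, where $T_n$ is a certain smooth triangulation of $M_n$ with at most $Cn$ simplices.
\end{Pro}

{\bf Proof.} {\it From loops to words.} Shrinking handles to their cores maps $W_n$ to a $2$-complex. It consists of a segment with vertices $0,\dots,n$, a loop for each generator and a $2$-cell for each relator. Let $Z$ be the wedge of $l$ copies of this complex at the vertex $0$. We get a map $\psi:M_n\to Z$ that sends the part coming from $M$ to the wedge point. Choose $p$ in this part.

Triangulate $Z$ with at most $Cn$ vertices. Puncture each $2$-cell inside one triangle, retract the rest onto the graph, and collapse the segments. In this way each oriented edge of the triangulation spells a word in the generators of the $l$ copies of $P_n$. The boundary of a triangle spells either the identity of the free group or a conjugate of some $R^{\pm1}$, where $R$ is a relator.

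Make all these choices periodically. Then the words and conjugators have length at most $C$. Also, for some small $r_0$ independent of $n$, $\psi$ maps each closed ball of radius $r_0$ into the open star of a vertex. Sending the center of the ball to such a vertex defines a simplicial map $\phi:M_n[r_0]\to Z$. Take a loop at $p$ that runs once over the handle $y_0$ of the $i$-th copy and avoids the other handles, and inscribe in it a fine polygon $\gamma_i$. Then $|\gamma_i|\le C$, and $\phi\gamma_i$ spells the letter $y_0$ of the $i$-th copy.

{\it From words to isometries.} Let $L=\Fl(M_n[r_0],p)$, with loops $b_1,\dots,b_k$ as in the definition. Let $V\subset\mathbb{C}^d$ be the $\omega$-eigenspace of $\rho(y_0)$. Given $\xi=(\xi_1,\dots,\xi_l)\in V^l$, let a generator $a$ of the $i$-th copy act on $\mathbb{C}^d$ by the isometry
$$z\mapsto\xi_i+\rho(a)(z-\xi_i).$$
For a loop $\alpha$ in $Z$, let $h(\alpha)$ be the image of $0$ under the word spelled by $\alpha$. It depends linearly on $\xi$. Since $\dim V^l=ld/3>kd$, we can choose $\xi\ne0$ with $h(\phi b_j)=0$ for all $j$. Normalize it so that the longest component, say $\xi_i$, has norm $1$. Then $h$ vanishes on all products of the $\phi b_j^{\pm1}$, whereas $|h(\phi\gamma_i)|=|1-\omega|=\sqrt3$.

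Moves lead from $\phi\gamma_i$ to such a product through loops of length at most $CL$. There are at most $(Cn)^{CL}$ such loops in $Z$, so this many moves suffice. A move either preserves the element of the free group or changes $g_1g_2$ into $g_1R^{\pm1}g_2$, where $g_2$ has length at most $CL$. Every letter displaces $0$ by at most $2$, so $|g_2(0)|\le CL$. By Proposition 2.1, $R^{\pm1}$ displaces $g_2(0)$ by at most $CL/q_n$. As $g_1$ is an isometry, $h$ changes by at most this amount. Hence
$$\sqrt3\le (Cn)^{CL}\cdot CL/q_n,$$
and taking logarithms gives the first claim.

For the second claim, cut the copies of $\Sigma_n$ along translates of a generic section orthogonal to the first axis. This divides $M_n$ into at most $Cn$ pieces of three types. Triangulate the section, and extend the triangulation over each type of piece [Mu, Theorem 10.6]. After a fixed number of barycentric subdivisions we get a triangulation $T_n$ that is a subcomplex of $M_n[r_0]$ and in which $p$ and the $\gamma_i$ can be chosen. The proof above applies to $T_n$ without change. \qed

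\smallskip
The next lemma is a variant of Lemma 2 of [N2].

\begin{Lem}
Let $X$, $Y$ be closed Riemannian manifolds with $\inj(X)\ge\iota$ and $d_{GH}(X,Y)\le\iota/10$. If $0<r,s\le\iota/10$, then $\Fl_r(X)\le \dfrac{2\iota^2}{rs}\Fl_s(Y)$.
\end{Lem}

{\bf Proof.} Rescale so that $\iota=10$, and put $L=\Fl_s(Y)$. Fix $p\in X$ and a correspondence between $X$ and $Y$ of distortion at most $2.5$. Choose maps $f:X\to Y$ and $g:Y\to X$ that send points to corresponding points, with $gf(p)=p$. Then $g:Y[s]\to X[6]$ is simplicial. Let $b_j$ be the loops at $f(p)$ from the definition of $L$.

Let $\gamma=(u_i)$ be a loop at $p$ in $X[r]$. Join each $f(u_i)$ to $f(u_{i+1})$ by a shortest geodesic, which has length at most $3.5$. Subdividing these geodesics gives a loop $\gamma'$ in $Y[s]$ with $|\gamma|\le|\gamma'|\le5|\gamma|/s$. The $g$-image of the $i$-th geodesic, together with $u_i$ and $u_{i+1}$, has diameter at most $6$. So in $X[6]$ we can pass from $g\gamma'$ to $gf\gamma$ by deleting vertices, and then to $\gamma$ by (a). Therefore $\gamma\sim_{6L|\gamma|/s}\beta$ in $X[6]$, where $\beta$ is a product of the $gb_j^{\pm1}$.

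To return to $X[r]$, replace each step of each path in $X[6]$ by the unique shortest geodesic, divided into $e=\lceil18/r\rceil$ equal steps. Consider a move from $(u,u',u'')$ to $(u,u'')$. Let $z$ slide along the geodesic from $u'$ to $u''$. Then $d(u,z)\le9<\inj(X)$, so the subdivided broken geodesic $u\,z\,u''$ depends continuously on $z$, and its $2e$ steps are at most $r/2$. Applying (a) to close positions of $z$, and deleting repeated terms at the end, we realize the move in $X[r]$. Finally, the subdivided $\gamma$ reduces to $\gamma$ by deleting vertices. All paths involved have length at most $6eL|\gamma|/s+1\le115L|\gamma|/rs$. \qed

\medskip
{\bf 2.3. Proof of theorems.}

{\bf Proof of Theorem 1.4.} A PL $4$-manifold has a compatible smooth structure, so the $T_n$ are triangulations of $M$. By (c) and Proposition 2.2, it suffices to show that $\Fl(T)\le C\Fl(T')$ when $T$ and $T'$ differ by one bistellar transformation.

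Write $T=T^\circ\cup B$ and $T'=T^\circ\cup B'$. For each of the finitely many types of $(B,B')$, fix a rule $g$ that sends the vertices and edges of $B$ and $B'$ to vertices and paths of the $3$-sphere $\partial B=\partial B'$ and is the identity on this sphere. Extend $g$ by the identity on $T^\circ$. By (b) we may take the base point in $T^\circ$. For a loop $\gamma$ in $T$ we have $\gamma\sim_{C|\gamma|}g\gamma$, since $B$ is simply connected. In $T'$ we have $g\gamma\sim_{C\Fl(T')|\gamma|}\beta$, where $\beta$ is a product of the $b_j^{\pm1}$. Now apply $g$ to this sequence of moves. Since $\partial B$ is simply connected, we get $g\gamma\sim_{C\Fl(T')|\gamma|}g\beta$ in $T^\circ\subset T$. \qed

\smallskip
The remaining theorems follow from one statement, proved by the counting argument of [N2].

\begin{Pro}
Fix $m$ and a Riemannian metric $\nu$ on $M$, and let $n$ be sufficiently large. Let $X_0,\dots,X_t=\nu$ be metrics on $M$ such that $X_0$ is homothetic to $M_n$ and $d_{GH}(X_i,X_{i+1})\le\inj(X_i)/10$ for all $i$. Then
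$$\max_i\vol(X_i)\big/\min_i\inj(X_i)^4>\exp_m(n).$$
\end{Pro}

{\bf Proof.} Suppose that the ratio is at most $N=\exp_m(n)$. Rescale the whole sequence so that $\min_i\inj(X_i)=100$. By Croke's inequality [Cr, Proposition 14], a ball of radius $r\le\inj/2$ in a closed $4$-manifold has volume at least $r^4/C$. So each $X_i$ has a $1$-net of at most $CN$ points, and $\inj(X_i)\le\diam(X_i)\le CN$.

Record the table of integer parts of the distances in this net. If $X_i$ and $X_j$ have the same table, then $d_{GH}(X_i,X_j)\le3$, and the terms between them can be dropped. So we may assume that no table occurs three times. There are at most $(CN)^{(CN)^2}$ tables, whence $t\le\exp(N^3)$.

Lemma 2.3 with $r=s=10$ and $\iota=\inj(X_i)$ gives $\Fl_{10}(X_i)\le CN^2\Fl_{10}(X_{i+1})$. With $X=Y$ it gives
$$\Fl_{r_0}(M_n)\le CnN\Fl_{10}(X_0),\qquad \Fl_{10}(X_t)\le CN\Fl_{\inj(\nu)/10}(\nu).$$
The last filling length is finite by (c), and it is independent of $n$ and of the rescaling. Hence $\Fl_{r_0}(M_n)\le\exp\exp(N^4)$ for large $n$, contrary to Proposition 2.2. \qed

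\smallskip
{\bf Proof of Theorem 1.1.} Fix a metric $\nu$ of volume one. Let $n=\lceil1/\epsilon\rceil$, and let $\mu$ be $M_n$ rescaled to volume one. By \eqref{geom}, $\inj(\mu)\ge n^{-1/4}/C$, so $\mu,\nu\in I_\epsilon(M)$ for small $\epsilon$. Proposition 2.4, applied with $m+1$, gives the second assertion.

Let $A_1$ be the set of points that can be reached from $\mu$ within $I_\epsilon(M)$ by jumps of length at most $\epsilon/10$, and let $A_2$ be its complement. By the second assertion, $\nu\in A_2$. This proves the first assertion. \qed

\smallskip
{\bf Proof of Theorems 1.2 and 1.3.} Let $H$ be either $\diam$ on $Al_1(M)$ or $\kappa$ on $Knot_{4,1}$. In the second case $M=S^4$, and a knot carries its inner metric, scaled to volume one. We use two standard facts.

(i) The sublevel sets of $H$ are compact, and $d_{GH}$ is continuous on them.

(ii) Every point $\alpha$ is a Gromov--Hausdorff limit of smooth metrics on $M$ with $\inj\ge e^{-C(1+H(\alpha))}$ and $\vol\le e^{C(1+H(\alpha))}$. If $\alpha$ is smooth, it satisfies these bounds itself.

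For $Al_1(M)$, Nikolaev's theorem [Ni] provides smooth approximations with $|K|\le2$. Their volumes are bounded below, by the Chern--Gauss--Bonnet formula or by Gromov's inequality for the simplicial volume [Gr2]. Now (ii) follows from the inequalities of Cheeger [Ch] and Bishop, and (i) from the Cheeger--Gromov compactness theorem.

For knots, (i) is in [N1, Section 5]. To get (ii), mollify the signed distance function. The zero sets converge to $\alpha$ in $C^1$ and have principal curvatures at most $3\kappa(\alpha)$. By Fenchel's theorem their closed geodesics have length at least $2\pi/(3\kappa(\alpha))$, and Klingenberg's lemma gives $\inj\ge\pi/(3\kappa(\alpha))$.

By \eqref{geom}, a rescaled $M_n$ is a point $\alpha_0$ with $H(\alpha_0)\le cn$, for a fixed $c$. Put $\eta(x)=e^{-C(1+x)}/20$, with $C$ from (ii). Replacing points by their smooth approximations, we deduce from Proposition 2.4:

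\smallskip
$(*)$ {\it Fix $m$ and a smooth metric $\nu$ on $M$. For large $n$ there are no points $\alpha_0,\dots,\alpha_t$ in $\{H\le\exp_m(n)\}$ with $d_{GH}(\alpha_i,\alpha_{i+1})<\eta(H(\alpha_i))$ for all $i\le t$, where $\alpha_{t+1}=\nu$.}

\smallskip
Let $\mathcal{C}_n$ be the set of points that can be reached from $\alpha_0$ within $\{H\le cn\}$ by jumps shorter than $\eta(cn)$. It is open and closed in this sublevel set. By (i), $H$ attains its minimum on $\mathcal{C}_n$ at some point $\mu_n$, which is then a local minimum of $H$ on the whole space. Suppose that $H(\mu_n)\le x$ for infinitely many $n$. By (i) and (ii), infinitely many of these $\mu_n$ lie at distance less than $\eta(x)$ from a single smooth metric $\nu$, contrary to $(*)$. So $H(\mu_n)\to\infty$, which proves Theorem 1.2.

In the case of knots, an isotopy from $\mu_n$ to a round sphere within $\{\kappa\le\exp_m(cn)\}$ could be cut into arbitrarily short jumps. For large $n$ this contradicts $(*)$ with $m+1$. The $\kappa(\mu_n)$-knot type of $\mu_n$ lies in $\mathcal{C}_n$, so $\kappa$ is constant on it. Hence a subsequence of the $\mu_n$ with increasing values of $\kappa$ has all the properties required in Theorem 1.3, and so do its lifts to $E_4$. \qed

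\bigskip
{\bf References.}

\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{2pt}

[AC] J. Andrews, M. Curtis, ``Free groups and handlebodies'', Proc. Amer. Math. Soc. 16 (1965), 192--195.

[BP] V. Berestovskii, C. Plaut, ``Uniform universal covers of uniform spaces'', Topology Appl. 154 (2007), 1748--1777.

[B] M. Bridson, ``The complexity of balanced presentations and the Andrews--Curtis conjecture'', arXiv:1504.04187.

[Ch] J. Cheeger, ``Finiteness theorems for Riemannian manifolds'', Amer. J. Math. 92 (1970), 61--74.

[Cr] C. Croke, ``Some isoperimetric inequalities and eigenvalue estimates'', Ann. Sci. \'Ecole Norm. Sup. 13 (1980), 419--435.

[Ge] S. Gersten, ``Dehn functions and $l_1$-norms of finite presentations'', in Algorithms and Classification in Combinatorial Group Theory, MSRI Publ. 23, Springer, 1992, 195--224.

[Gr] M. Gromov, ``Metric structures for Riemannian and non-Riemannian spaces'', Birkh\"auser, 1999.

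[Gr2] M. Gromov, ``Volume and bounded cohomology'', Publ. Math. IH\'ES 56 (1982), 5--99.

[H] G. Higman, ``A finitely generated infinite simple group'', J. London Math. Soc. 26 (1951), 61--64.

[KLR] M. Kegel, S. Y. Li, Q. Ren, ``Small undecidable groups and unrecognizable 4-manifolds'', arXiv:2609.10461.

[L] B. Lishak, ``Balanced finite presentations of the trivial group'', arXiv:1504.00418.

[LN] B. Lishak, A. Nabutovsky, ``Balanced presentations of the trivial group and four-dimensional geometry'', arXiv:1504.05927.

[LN2] B. Lishak, A. Nabutovsky, ``Sizes of spaces of triangulations of 4-manifolds and balanced presentations of the trivial group'', arXiv:1610.06130.

[M] J. Milnor, ``Lectures on the $h$-cobordism theorem'', Princeton University Press, 1965.

[Mu] J. Munkres, ``Elementary differential topology'', Princeton University Press, 1966.

[N1] A. Nabutovsky, ``Non-recursive functions, knots `with thick ropes', and self-clenching `thick' hyperspheres'', Comm. Pure Appl. Math. 48 (1995), 381--428.

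[N2] A. Nabutovsky, ``Disconnectedness of sublevel sets of some Riemannian functionals'', Geom. Funct. Anal. 6 (1996), 703--725.

[N3] A. Nabutovsky, ``Geometry of the space of triangulations of a compact manifold'', Comm. Math. Phys. 181 (1996), 303--330.

[Ni] I. Nikolaev, ``Bounded curvature closure of the set of compact Riemannian manifolds'', Bull. Amer. Math. Soc. 24 (1991), 171--177.

[T] A. Thom, ``About the metric approximation of Higman's group'', arXiv:1005.0823.

[V] D. Voiculescu, ``Asymptotically commuting finite rank unitary operators without commuting approximants'', Acta Sci. Math. (Szeged) 45 (1983), 429--431.

\endgroup

\end{document}
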